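\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}

\title{A Short Proof of Complexity Bounds on Diophantine Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, formalized by Bayer and David, that a universal pair $(\nu,\delta)$ over the natural numbers yields a universal pair $(11,\eta(\nu,\delta))$ over the integers, for an explicit function $\eta$.

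The earlier proof translates a Diophantine equation into a statement about binary carries, then into the divisibility of a binomial coefficient, and only then into Pell equations. We store the unknowns directly in the index of one solution of a Pell equation, and recover all of them by rounding one rational number. Carries, digit masks, powers of two, binomial coefficients and the general relation-combining theorem are no longer needed. The resulting polynomial is a sum of three explicit squares, and its degree is smaller than $\eta(\nu,\delta)$. Beyond elementary arithmetic, the proof uses only the three squares theorem.
\end{abstract}

\section{Introduction}

\subsection{Hilbert's Tenth Problem}

Hilbert asked for a procedure that decides whether a polynomial with integer coefficients has an integer zero. By the work of Davis, Putnam, Robinson and Matiyasevich~\cite{DPR,M70}, no such procedure exists. Their theorem concerns the sets that polynomials can describe.

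Write $\N=\{0,1,2,\dots\}$ and let $S$ be $\N$ or $\Z$. A polynomial $P\in\Z[a,z_1,\dots,z_\nu]$ \emph{represents} a set $\mathcal A\subseteq\N$ over $S$ if, for every $a\in\N$,
\[
a\in\mathcal A\iff \exists\,\bz\in S^\nu\colon\ P(a,\bz)=0 .
\]
Here $a$ is the \emph{parameter} and the $z_i$ are the \emph{unknowns}. Both choices of $S$ give the same class of representable sets, the \emph{Diophantine} sets. The DPRM theorem identifies them with the recursively enumerable sets.

\subsection{Universal Pairs}

The pair $(\nu,\delta)_S$ is \emph{universal} if each Diophantine set is represented over $S$ by a polynomial with at most $\nu$ unknowns and total degree at most $\delta$. Degrees in this paper always count the parameter too. Jones~\cite{Jones} proved that $(58,4)_\N$ is universal. Small numbers of unknowns are harder to reach over $\Z$, because an inequality between integers costs additional unknowns.

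\subsection{Bounds over the Integers}

Our subject is the main theorem of Bayer and David~\cite{BD}. Its written proof appears in their paper with Ha{\ss}ler, Matiyasevich and Schleicher~\cite{BDHMS}.

\begin{theorem}\label{thm:pair}
If $(\nu,\delta)_\N$ is universal, then so is $(11,\eta(\nu,\delta))_\Z$, where
\[
\eta(\nu,\delta)=15\,616+233\,856\,\delta+233\,952\,\delta(2\delta+1)^{\nu+1}+467\,712\,\delta^2(2\delta+1)^{\nu+1}.
\]
\end{theorem}

For Jones' pair this gives a degree of about $1.68\cdot10^{63}$. A small variation of our construction gives a much lower value.

\begin{corollary}\label{cor:numbers}
The pair $(11,\,1.5\cdot10^{16})_\Z$ is universal. Hence solvability in integers is undecidable for equations within these bounds.
\end{corollary}

We deduce Theorem~\ref{thm:pair} from the following reduction.

\begin{theorem}\label{thm:eleven}
Let $\nu,\delta\ge1$ and let $P\in\Z[a,z_1,\dots,z_\nu]$ have degree at most $\delta$. One can construct a polynomial $Q$ with integer coefficients, in $a$ and eleven unknowns, such that $\deg Q\le384\,\nu^3\delta(\delta+1)^\nu$ and, for every $a\in\N$,
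\[
\exists\,\bz\in\N^\nu\colon\ P(a,\bz)=0
\iff
\exists\,\tilde\bz\in\Z^{11}\colon\ Q(a,\tilde\bz)=0 .
\]
\end{theorem}

\section{Related Work}

Matiyasevich and Robinson~\cite{MR} reduced every Diophantine equation to one in thirteen unknowns over $\N$. Matiyasevich lowered this to nine, with a full proof published by Jones~\cite{Jones}. Sun~\cite{Sun21} adapted that proof to obtain eleven unknowns over $\Z$, and \cite{BD,BDHMS} determine the degree of Sun's construction and verify it in Isabelle. From \cite{Jones} onward these proofs share one plan. Digit masks and Kummer's theorem turn the equation into two conditions: one number is a power of two, and another divides a central binomial coefficient. Both are then expressed through Lucas sequences with different parameters. Finally, a relation-combining polynomial merges everything into one equation.

Recently Sun~\cite{Sun26} reached nine unknowns over $\Z$ and eight over $\N$, with explicit degrees. He simplifies the middle step, extracting the binomial coefficient from a single Lucas term by a generating function. The coding by carries and the relation-combining polynomials remain. According to \cite{SunQ}, Sun and Xie have since obtained five integer unknowns. We have not seen that work and cannot compare it with ours. We do not aim at a record for the number of unknowns.

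\medskip

Several of our tools are known, and we reprove them in the form we need. Lemma~\ref{lem:coding} is the polynomial coding of Matiyasevich and Robinson~\cite{MR}; compare \cite[Section~2]{Sun21}. Lemma~\ref{lem:combine} is a variant of the one-square case of their relation combining, joined with three squares as in \cite{Sun21}. Lemma~\ref{lem:pell} is classical~\cite{Davis}. Lemma~\ref{lem:index} is Matiyasevich's argument for determining the index of a term in a recurrence~\cite{M70}, in the Pell form of \cite{Davis,MR}, with congruences solved by substitution as in \cite{MR,Sun21}. Our moduli are those of G\"odel's $\beta$-function~\cite{Goedel}. The idea of rounding a quotient and reading the result modulo a large number goes back to Robinson~\cite{Robinson}.

The contribution of this paper is to use Lemma~\ref{lem:reading} for $\nu$ moduli at once, so that a single rounding yields the code of a whole tuple. This replaces both the coding by carries and the bridge from binomial coefficients to Pell equations.

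\section{Preliminaries}

\subsection{The Three Squares Theorem}

By the theorem of Legendre and Gauss, a natural number is a sum of three squares unless it has the form $4^i(8j+7)$; see \cite[Chapter~1]{Nathanson}. In particular $4w+1$ is such a sum for every $w\in\N$, and exactly one of the three squares is odd. It follows that the values of $w_1^2+w_2^2+w_3^2+w_3$ on $\Z^3$ are precisely the natural numbers.

\subsection{Relation Combining}

We only have to combine one inequality with one square.

\begin{lemma}\label{lem:combine}
Let $R,I\in\Z$ with $I\ge1$. The equation
\[
(w_1^2+w_2^2+w_3^2+w_3-2RI)^2=I
\]
is solvable in integers if and only if $R\ge0$ and $I$ is a square.
\end{lemma}

\begin{proof}
The equation asks for $w\in\N$ with $(w-2RI)^2=I$. If $R\ge0$ and $I$ is a square, take $w=2RI+\sqrt I$. Conversely, a solution makes $I$ a square, and $R\le-1$ would give $(w-2RI)^2\ge4I^2>I$.
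\end{proof}

\section{Structure of the Proof}

A tuple $\bz$ can be coded by a number $c=1+\sum z_iB^{e_i}$, and $P(a,\bz)=0$ can be tested on $c$ with one inequality (Section~\ref{sec:coding}). The difficulty is to guarantee that a given $c$ is the code of a tuple of \emph{small} numbers, without spending an unknown on each entry.

For this we use that remainders of exponential sequences are automatically small. As a model, the remainder of $A^k$ modulo $A^n-1$ is $A^r$, where $r=k\bmod n$. For large $A$, the quotient $A^k/(A^n-1)$ is therefore very close to an integer, whatever $k$ is. A weighted sum of $\nu$ such quotients, for different $n$, is still close to an integer. One unknown can then stand for the weighted sum of all $\nu$ rounded quotients.

The solutions of a Pell equation with parameter $A$ behave in the same way. Moreover, each rounded quotient reveals $r$, up to sign, when it is read modulo $A-1$ (Lemma~\ref{lem:reading}). By the Chinese remainder theorem, one index $k$ can carry $\nu$ arbitrary remainders. These are small as soon as the moduli $n$ are, which Lemma~\ref{lem:index} ensures. Section~\ref{sec:eleven} assembles the polynomial.

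\section{Coding}\label{sec:coding}

Fix $P$ as in Theorem~\ref{thm:eleven} and write $P=\sum_{\bj}p_\bj(a)\,\bz^\bj$. The sum runs over $\bj\in\N^\nu$ with $\|\bj\|:=j_1+\dots+j_\nu\le\delta$. Put $e_i=(\delta+1)^{i-1}$ and $N=(\delta+1)^\nu$. Uniqueness of expansions in base $\delta+1$ shows that
\begin{equation}\label{eq:distinct}
\text{the numbers }\be\cdot\bj\text{ with }\|\bj\|\le\delta\text{ are distinct and lie in }[0,N).
\end{equation}
This is all we shall use about the $e_i$ and $N$. It implies that the $e_i$ are distinct elements of $[1,N)$, and that $N\ge2$. Define
\[
C_\bz(T)=1+\sum_{i=1}^\nu z_iT^{e_i},\qquad
D(a,T)=\sum_{\bj}j_1!\cdots j_\nu!\,(\delta-\|\bj\|)!\;p_\bj(a)\,T^{N-\be\cdot\bj},
\]
and expand $C_\bz(T)^\delta D(a,T)=\sum_lK_l(a,\bz)\,T^l$. The multinomial theorem and \eqref{eq:distinct} give
\[
K_N=\delta!\,P .
\]
Every $K_l$ has degree at most $2\delta$. Let $\lambda$ be $1$ plus the sum of the absolute values of all coefficients of all the $K_l$.

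\begin{lemma}[Coding]\label{lem:coding}
Let $b\ge1$ and $a,z_1,\dots,z_\nu\in[0,b]$ be integers, and put $B=4\lambda b^{2\delta}$. Let $c\equiv C_\bz(B)\pmod{B^{N+1}}$. For $t\in\Z$ put
\begin{equation}\label{eq:Phi}
\Phi=\frac{c^\delta D(a,B)}{B^N}-tB .
\end{equation}
If $P(a,\bz)=0$, then $|\Phi|\le\frac14$ for some $t$. If $|\Phi|\le\frac12$ for some $t$, then $P(a,\bz)=0$.
\end{lemma}

\begin{proof}
We have $\sum_l|K_l|\le B/4$ and $c^\delta D(a,B)\equiv\sum_{l\le N}K_lB^l\pmod{B^{N+1}}$. So for some integer $t_0$,
\[
\Phi=K_N+(t_0-t)B+\theta,\qquad\text{where }\ |\theta|=\Big|\sum_{l<N}K_lB^{l-N}\Big|\le\tfrac14 .
\]
If $K_N=0$, take $t=t_0$. If $|\Phi|\le\frac12$, then the integer $K_N+(t_0-t)B$ vanishes, and $|K_N|<B$ forces $K_N=0$.
\end{proof}

\section{Lucas Sequences and the Pell Equation}

Put $d=A^2-1$ and $\eps=A+\sqrt d$, so that $\eps^{-1}=A-\sqrt d$. For $n\in\Z$, formal expansion of
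\[
\eps^n=\chi_n(A)+\psi_n(A)\sqrt d
\]
defines polynomials $\chi_n,\psi_n\in\Z[A]$. (This is the classical normalization, which differs from that of \cite{BD}.) They satisfy
\[
\chi_n^2-d\psi_n^2=1,\qquad \chi_{-n}=\chi_n,\qquad\psi_{-n}=-\psi_n,\qquad\psi_{k+n}=\chi_k\psi_n+\chi_n\psi_k ,
\]
and the binomial theorem gives $\chi_n(1)=1$ and $\psi_n(1)=n$. An omitted argument is always $A$.

\begin{lemma}[Pell's equation]\label{lem:pell}
Let $A\ge2$ and $k,n\in\Z$.
\begin{enumerate}
\item[(a)] Integers $x,y$ satisfy $x^2-dy^2=1$ exactly when $x+y\sqrt d=\pm\eps^\mu$ for some $\mu\in\Z$.
\item[(b)] If $G\equiv G'\pmod q$, then $\psi_n(G)\equiv\psi_n(G')\pmod q$, and likewise for $\chi_n$. In particular $\chi_n\equiv1$ and $\psi_n\equiv n\pmod{A-1}$.
\item[(c)] The sequence $\psi_n$ is strictly increasing, $\psi_n\ge2n$ for $n\ge2$, and $\chi_n>(A-1)|\psi_n|$.
\item[(d)] $\psi_{k+2n}\equiv-\psi_k\pmod{\chi_n}$.
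\item[(e)] For $n\ge1$, we have $\psi_n^2\mid\psi_k$ if and only if $n\psi_n\mid k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplying a solution $\xi=x+y\sqrt d$ by a suitable $\pm\eps^{-\mu}$, we may assume $1\le\xi<\eps$. Then $2y\sqrt d=\xi-\xi^{-1}$ lies in $[0,2\sqrt d)$, so $y=0$ and $\xi=1$. The converse is clear.

(b) The $\chi_n$ and $\psi_n$ are polynomials with integer coefficients.

(c) Use $\chi_n\ge1$, $\psi_{n+1}=A\psi_n+\chi_n$ and $\psi_2=2A$ for the first two claims, and $\chi_n^2>d\psi_n^2$ for the third.

(d) The addition formula gives $\psi_{k+2n}+\psi_k=2\chi_n\psi_{k+n}$.

(e) We may assume $k>0$. Write $k=qn+r$ with $0\le r<n$. Expanding $(\chi_n+\psi_n\sqrt d)^q\eps^r$ gives $\psi_k\equiv\chi_n^q\psi_r\pmod{\psi_n}$. Since $\chi_n$ is prime to $\psi_n$ and $0\le\psi_r<\psi_n$, either side of (e) implies $r=0$. In that case the same expansion gives $\psi_k\equiv q\chi_n^{q-1}\psi_n\pmod{\psi_n^2}$, so $\psi_n^2\mid\psi_k$ if and only if $\psi_n\mid q$.
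\end{proof}

\paragraph{Reading a Remainder}
Let $n$ be an odd integer. Each $k\in\Z$ is uniquely of the form $k=qn+r$ with $|r|<|n|/2$. We call
\[
\rho(k,n)=(-1)^qr
\]
the \emph{signed remainder} of $k$ modulo $n$.

\begin{lemma}[Reading]\label{lem:reading}
Let $A\ge3$ and $n$ be odd, and let $k\in\Z$. Then $\chi_k\psi_k\,(1-1/\chi_n)$ differs by less than $1/(A-1)$ from an integer congruent to $\rho(k,n)$ modulo $A-1$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(k,n)=(-1)^qr$. Lemma~\ref{lem:pell}(d) gives $\psi_{2k}\equiv(-1)^q\psi_{2r}=\psi_{2\rho}\pmod{\chi_n}$. Now $\psi_{2k}=2\chi_k\psi_k$, and $\chi_n$ is odd by (b). Hence $\chi_k\psi_k=L\chi_n+\chi_\rho\psi_\rho$ for an integer $L$, and
\[
\chi_k\psi_k\Big(1-\frac1{\chi_n}\Big)=(\chi_k\psi_k-L)-\frac{\chi_\rho\psi_\rho}{\chi_n}.
\]
By (b), $\chi_k\psi_k-L=L(\chi_n-1)+\chi_\rho\psi_\rho\equiv\rho\pmod{A-1}$. By (c), $|\chi_\rho\psi_\rho|\le|\psi_{2\rho}|\le|\psi_n|<\chi_n/(A-1)$.
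\end{proof}

\paragraph{Bounding an Index}
Define polynomials in $A,m,y,u,h$ by
\begin{equation}\label{eq:GHI}
G=1+(A-1)(u^2-1)^2,\qquad H=y+(m-y)u^2+uyh,\qquad I=(G^2-1)H^2+1 .
\end{equation}

\begin{lemma}[Index bound]\label{lem:index}
Let $A\ge3$ and $m\ge1$. Let $x,y,u,v$ be integers with $x+y\sqrt d=\pm\eps^\mu$, $u+v\sqrt d=\pm\eps^k$ and $y^2\mid v$.
\begin{enumerate}
\item[(i)] If $y=\psi_m$, then $I$ is a square for some $h\in\Z$.
\item[(ii)] If $I$ is a square for some $h\in\Z$, then $k=0$ or $|\mu|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y\mid v$, we have $u^2\equiv1\pmod y$. Therefore
\begin{equation}\label{eq:cong}
G\equiv1,\quad H\equiv m\pmod y\qquad\text{and}\qquad G\equiv A,\quad H\equiv y\pmod u .
\end{equation}
As $u$ and $y$ are coprime, every integer that satisfies the two congruences for $H$ arises from some $h$.

(i) By Lemma~\ref{lem:pell}(b), the integer $\psi_m(G)$ satisfies both. With $H=\psi_m(G)$ we get $I=\chi_m(G)^2$.

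(ii) Suppose that $k\ne0$ and $|\mu|>m$. By Lemma~\ref{lem:pell}(e), $\mu y\mid k$, so $y\mid k$ and $|\mu|\le|k|$. We have $|u|=\chi_k\ge2$ and thus $G\ge2$. Part (a), applied with parameter $G$, gives $H=\psi_j(G)$ for some $j\in\Z$. Then (b) and \eqref{eq:cong} yield
\[
j\equiv m\pmod y\qquad\text{and}\qquad\psi_j\equiv\pm\psi_\mu\pmod{\chi_k}.
\]
Choose $r\equiv j\pmod{2k}$ with $|r|\le|k|$. By (d), $\psi_r\equiv\pm\psi_\mu\pmod{\chi_k}$. By (c), both sides have absolute value at most $|\psi_k|<\chi_k/2$. So they are equal, and $r=\pm\mu$. Since $y\mid k$, we conclude that $m\equiv j\equiv\pm\mu\pmod y$. Thus $y$ divides one of the numbers $|\mu|\pm m$. This is impossible, because $0<|\mu|\pm m<2|\mu|\le|y|$ by (c).
\end{proof}

\section{Eleven Unknowns in \texorpdfstring{$\Z$}{Z}}\label{sec:eleven}

\begin{definition}\label{def:Q}
The eleven unknowns are $f,x,y,u,s,h,c,t,w_1,w_2,w_3$. Put
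\begin{gather*}
m=\nu!\,(a+f^2+1),\qquad b=\prod_{i=1}^\nu(2im+1),\qquad B=4\lambda b^{2\delta},\\
A=B^{N+1}+1,\qquad d=A^2-1,\qquad v=y^2s .
\end{gather*}
Take $\Phi$ from \eqref{eq:Phi} and $I$ from \eqref{eq:GHI}. For $1\le i\le\nu$, define polynomials $X_i,Y_i$ by formally expanding
\[
(x+y\sqrt d)^{2i}(A+\sqrt d)=X_i+Y_i\sqrt d ,
\]
and let $\Delta=X_1\cdots X_\nu$. Set
\[
\Theta=1+\sum_{i=1}^\nu B^{e_i}\Big(im+uv\Big(1-\frac1{X_i}\Big)\Big),\qquad
R=\Delta^2B^{2N}\big(1-4(\Theta-c)^2-4\Phi^2\big).
\]
The denominators in $R$ cancel, so $R$ is a polynomial with integer coefficients. Finally,
\[
Q=\big(x^2-dy^2-1\big)^2+\big(u^2-dv^2-1\big)^2+\Big((w_1^2+w_2^2+w_3^2+w_3-2RI)^2-I\Big)^2 .
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Fix $a\in\N$. For all integer values of the unknowns we have $a<m<b$, the number $A\ge3$ is odd, and $I\ge1$. By Lemma~\ref{lem:pell}(a), the first two squares in $Q$ vanish exactly when
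\begin{equation}\label{eq:twopell}
x+y\sqrt d=\pm\eps^\mu\quad\text{and}\quad u+v\sqrt d=\pm\eps^k\qquad\text{for some }\mu,k\in\Z .
\end{equation}
In that case $X_i=\chi_{2i\mu+1}>0$ and $uv=\chi_k\psi_k$. By Lemma~\ref{lem:combine}, the third square then vanishes for suitable $w_1,w_2,w_3$ exactly when
\begin{equation}\label{eq:rest}
I\text{ is a square}\quad\text{and}\quad(\Theta-c)^2+\Phi^2\le\tfrac14 .
\end{equation}
Given \eqref{eq:twopell}, consider the tuple $\bz$ with entries
\begin{equation}\label{eq:z}
z_i=im+\rho(k,\,2i\mu+1).
\end{equation}
Apply Lemma~\ref{lem:reading} to each summand of $\Theta$. We have $A-1=B^{N+1}$, so the errors add up to at most $\sum_iB^{e_i}/B^{N+1}\le1/B\le\frac14$. Hence there is an integer $c_0$ with
\begin{equation}\label{eq:c0}
|\Theta-c_0|\le\tfrac14\qquad\text{and}\qquad c_0\equiv C_\bz(B)\pmod{B^{N+1}} .
\end{equation}

\emph{From $Q$ to $P$.} Suppose that $Q=0$, so that \eqref{eq:twopell} and \eqref{eq:rest} hold. By Lemma~\ref{lem:index}(ii), $k=0$ or $|\mu|\le m$. In both cases $|\rho(k,2i\mu+1)|\le im$, and so $0\le z_i\le2im\le b$. From \eqref{eq:rest} and \eqref{eq:c0} we get $|c-c_0|\le\frac34$, that is, $c=c_0$. Since $|\Phi|\le\frac12$, Lemma~\ref{lem:coding} gives $P(a,\bz)=0$.

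\medskip
\emph{From $P$ to $Q$.} Suppose that $P(a,\bz)=0$ with $\bz\in\N^\nu$. Choose $f$ so large that $m\ge\max_iz_i$. Put $n_i=2im+1$ and $\zeta_i=z_i-im$, so that $|\zeta_i|<n_i/2$.

The $n_i$ are prime to $2m$. They are also pairwise coprime: a prime dividing $n_i$ and $n_j$, with $i\ne j$, would divide $i-j$ and therefore $m$. Moreover $n_i\mid A-1$, so $\psi_m\equiv m\pmod{n_i}$ and $n_i$ is prime to $\psi_m$. The Chinese remainder theorem provides an integer $k$ with
\[
2m\psi_m\mid k\qquad\text{and}\qquad k\equiv(-1)^{\zeta_i}\zeta_i\pmod{n_i}\quad(1\le i\le\nu).
\]
Write $k=q_in_i+(-1)^{\zeta_i}\zeta_i$. As $k$ is even and $n_i$ is odd, $q_i\equiv\zeta_i\pmod2$. Therefore $\rho(k,n_i)=\zeta_i$.

Take $x=\chi_m$, $y=\psi_m$, $u=\chi_k$ and $s=\psi_k/\psi_m^2$, which is an integer by Lemma~\ref{lem:pell}(e). Then \eqref{eq:twopell} holds with $\mu=m$, and \eqref{eq:z} returns the given solution $\bz$. Lemma~\ref{lem:index}(i) supplies $h$ such that $I$ is a square. Take $c=c_0$, and use Lemma~\ref{lem:coding} to choose $t$ with $|\Phi|\le\frac14$. Now \eqref{eq:rest} holds, so $Q$ has an integer zero.

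\medskip
\emph{The degree.} We have $\deg B=4\nu\delta$. Put $\alpha=\deg A=4\nu\delta(N+1)$, and note that $\max\{12,2\nu\}\le\alpha\le6\nu\delta N$. Counting $\sqrt d$ with degree $\alpha$ gives $\deg X_i\le2i(\alpha+1)+\alpha\le(2i+2)\alpha$. The definitions then yield
\begin{align*}
\deg\Delta&\le(\nu^2+3\nu)\alpha\le4\nu^2\alpha, &
\deg\big(\Delta(\Theta-c)\big)&\le(4\nu^2+1)\alpha,\\
\deg(B^N\Phi)&\le2\alpha, &
\deg R&\le(8\nu^2+4)\alpha,\\
\deg I&\le2\alpha+16\le4\alpha, &
\deg(RI)&\le16\nu^2\alpha .
\end{align*}
The first two squares in $Q$ have degree at most $4\alpha+12$, and the third has degree at most $64\nu^2\alpha$. Hence
\begin{equation}\label{eq:degree}
\deg Q\le64\nu^2\alpha\le384\,\nu^3\delta N ,
\end{equation}
which is the claimed bound since $N=(\delta+1)^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $(\nu,\delta)_\N$ be universal. Then $\nu,\delta\ge1$, since otherwise only finite sets and $\N$ itself could be represented, whereas the even numbers form a Diophantine set. By Theorem~\ref{thm:eleven}, every Diophantine set is represented over $\Z$ with eleven unknowns and degree at most $384\,\nu^3\delta(\delta+1)^\nu$. We have $(3/2)^\nu\ge\exp(2\nu/5)\ge(2\nu/5)^3/6\ge\nu^3/100$ and $\frac32(\delta+1)\le2\delta+1$. Therefore
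\[
384\,\nu^3\delta(\delta+1)^\nu\le38\,400\,\delta(2\delta+1)^\nu<\eta(\nu,\delta).\qedhere
\]
\end{proof}

The corollary uses three further published results, none of which entered the two proofs above.

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
Start from Jones' universal pair $(58,4)_\N$~\cite{Jones}. The bound \eqref{eq:degree} holds for any natural numbers $e_i$ and $N$ that satisfy \eqref{eq:distinct}. Bose and Chowla~\cite{BC} proved that for a prime $p$ and an integer $n\ge2$, there are $p$ integers in $[1,p^n)$ such that different multisets of $n$ of them have different sums. Take $p=59$ and $n=4$, and subtract the least of these integers from the other $58$. The resulting $e_1,\dots,e_{58}$ satisfy \eqref{eq:distinct} with $N=4\cdot59^4$. Thus
\[
\deg Q\le384\cdot58^3\cdot4\cdot4\cdot59^4<1.5\cdot10^{16}.
\]
Undecidability follows because some Diophantine set is undecidable, by the DPRM theorem.
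\end{proof}

\section{Conclusion}

The reduction to eleven integer unknowns needs only three Pell equations and one inequality. One Pell equation supplies the moduli and a second carries the tuple in its index. The third, together with the second, keeps the moduli small. The inequality performs two roundings, which produce the code and test it. No relation of exponential type other than the Pell equation has to be defined along the way.

\paragraph{Outlook}
Unlike the proof in \cite{BD}, this one has not been checked by a proof assistant. The library built there already covers multivariate polynomials, Lucas sequences and the three squares theorem, so it would be a natural starting point. We also spent the eleven unknowns freely in order to keep the argument short. The unknowns $x$ and $u$ are square roots of polynomials in the others, and it would be interesting to know how far the devices of \cite{MR,Sun26} can reduce the count.

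\end{document}
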